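\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the extinction criterion and the exponential limit law\\ for multi-type branching processes with time-dependent rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolgopyat, Hebbar, Koralov and Perlman determined when a multi-type branching process with time-dependent branching rates dies out almost surely, and when its size, conditioned on survival and normalized, is asymptotically exponential. We give a short self-contained proof of both results. The proof needs no theory of products of positive matrices, and it removes the assumption that the probability of leaving no offspring is bounded from below.
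\end{abstract}

\section{Introduction}

Branching processes began as a model for the disappearance of family names. They now describe many populations whose members reproduce independently. Several types of particles are used when the members differ from one another, and the branching rates depend on time when the environment changes.

For constant rates the long-time behavior is classical \cite[Chapter V]{AN}. A super-critical process survives with positive probability, while critical and sub-critical processes die out. In the critical case the population size, conditioned on survival and divided by its mean, has an exponential limit. A proof for several types under a second moment assumption was given by Joffe and Spitzer \cite{JS}.

For time-dependent rates and a single type, the early results are due to Jagers \cite{Jag} and Agresti \cite{Agr}. Criteria for the exponential limit were found by Bhattacharya and Perlman \cite{BP} and by Kersting \cite{Ker}, and probabilistic proofs appear in \cite{CP,CJP}. The multi-type case was settled by Dolgopyat, Hebbar, Koralov and Perlman \cite{DHKP}. Their results on extinction were taken further in \cite{LPP}, with a view to random environments. We know of no proof of their exponential limit law other than the original one.

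That proof has several stages. A Perron--Frobenius theorem for products of distinct matrices is derived from Birkhoff's contraction theorem. The generating functions are linearized over long blocks of generations. The limit law is then proved for one ancestor and one special linear functional of the population. Finally, a law of large numbers for the proportions of types extends it to other functionals. Three observations allow us to dispense with these stages.

First, we mark particles at random. The error in linearizing a generating function is then the expected number of marked children beyond the first, which is easy to bound from both sides. Second, we weight the types in generation $k$ by $\E Z_k$, the mean of the very population under study. This treats all initial populations and all functionals at once. Third, in the norm with these weights, the direction of the iterated generating function obeys a one-step inequality that telescopes. We need only a bound on the \emph{sum} of its deviations from the direction given by the linear dynamics, and the telescoping supplies it.

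Several ingredients are borrowed. Writing the reciprocal of a survival probability as a sum over generations is a classical device; see \cite{Agr,Ker} for one type and \cite{JS,VD,DHKP} for several. In particular, weights given by products of mean matrices are used by Vatutin and Dyakonova \cite{VD}. The quantity $\Gamma_n$ below, the idea of discarding the last generations from the sum, and the argument for the converse part of Theorem~\ref{t2} come from \cite{DHKP}. Our one-generation bounds are of Bonferroni type. Contraction by subtracting a matrix of rank one is Doeblin's argument; see \cite{BCG} for its use with time-dependent semigroups that do not conserve mass. No result of these papers is used in the proofs.

Section~\ref{s2} contains the notation and the statements. The extinction criterion is proved in Section~\ref{s3}, and the exponential limit law in Section~\ref{s4}.

\section{Notation and main results}\label{s2}

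There are $d$ types of particles. A particle of type $j$ in generation $k\ge0$ is replaced, independently of the other particles and of the past, by a random set of children. The numbers of its children of each type form a vector distributed as $X_k^j\in\mathbb{Z}_+^d$. The vector $Z_n$ counts the particles of each type in generation $n$. The initial population $Z_0\ne\zero$ is deterministic.

For $x\in\mathbb{R}^d$ we write $\|x\|=\sum_i|x(i)|$ and $|x|=\max_i|x(i)|$, and we put $\one=(1,\dots,1)$. Inequalities involving vectors are meant for each component. We keep the numbering of the assumptions in \cite{DHKP}. The first three require constants $\eps,K>0$ such that, for all $i,j,k$,
\begin{enumerate}
\item $\P(X_k^j(i)\ge2)\ge\eps$;
\item $\P(X_k^j=\zero)\ge\eps$;
\item $\E\|X_k^j\|^2\le K$.
\end{enumerate}
Assumption 2 is listed only for comparison and will never be used. Let
\[
A_k(j,i)=\E X_k^j(i),\qquad \mu_k=\E Z_k,\qquad m_k=\|\mu_k\|,\qquad p_n=\P(Z_n\ne\zero).
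\]
Under Assumptions 1 and 3, the entries of $A_k$ are at least $\eps$ and its row sums are at most $K$. Since $\mu_{k+1}=A_k^T\mu_k$, it follows that
\begin{equation}\label{mu}
\eps m_k\le\mu_{k+1}(i)\le m_{k+1}\le Km_k .
\end{equation}

The results of \cite{DHKP} are stated in terms of positive vectors $v_k$ and positive numbers $\lambda_k$ with
\[
\|v_k\|=1,\qquad A_kv_{k+1}=\lambda_kv_k,\qquad k\ge0 .
\]
Such sequences exist by compactness: normalize the vectors $A_k\cdots A_{n-1}\one$ and let $n\to\infty$ along a diagonal subsequence. We fix any such sequences, since their uniqueness will not be needed, and put $\Lambda_n=\lambda_0\cdots\lambda_{n-1}$, $\Lambda_0=1$.

The letter $C$ denotes positive constants that may change from line to line. They may depend on the process and on $Z_0$, but not on $k$, $n$, or the vector $x$ introduced below. We write $a\asymp b$ if $a/C\le b\le Ca$.

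\begin{thm}\label{t1}
Let Assumptions 1 and 3 hold. For every initial population,
\begin{equation}\label{est}
m_n\asymp\Lambda_n,\qquad \frac1{p_n}\asymp\sum_{k=1}^n\frac1{\Lambda_k},\qquad n\ge1 .
\end{equation}
Consequently, if $\sum_k1/\Lambda_k=\infty$, then the process dies out almost surely for every initial population. If $\sum_k1/\Lambda_k<\infty$, then it survives with positive probability for every initial population.
\end{thm}

The limit law involves three more assumptions.
\begin{enumerate}\setcounter{enumi}{3}
\item The random variables $\|X_k^j\|^2$, $1\le j\le d$, $k\ge0$, are uniformly integrable.
\item $p_n\to0$ as $n\to\infty$.
\item $m_n/p_n\to\infty$ as $n\to\infty$.
\end{enumerate}
By \eqref{est}, Assumptions 5 and 6 do not depend on the initial population. Let $\zeta_n$ have the distribution of $Z_n$ conditioned on $Z_n\ne\zero$, and let $\xi$ be an exponential random variable with mean one.

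\begin{thm}\label{t2}
Let Assumptions 1, 3, 4 and 5 hold. If Assumption 6 holds, then, for every initial population and every vector $u$ with positive components,
\begin{equation}\label{lim}
\frac{\ip{\zeta_n}{u}}{\E\ip{\zeta_n}{u}}\to\xi\quad\text{in distribution as }n\to\infty .
\end{equation}
Conversely, if \eqref{lim} holds for some initial population and some such $u$, then Assumption 6 holds.
\end{thm}

These are the two main theorems of \cite{DHKP}, with Assumption 2 removed.

\begin{rem}
If $m_n\asymp1$, then Assumptions 5 and 6 follow from \eqref{est}, so \eqref{lim} holds under Assumptions 1, 3 and 4 alone. This multi-type form of the limit law of Jagers \cite{Jag} is obtained in \cite{DHKP} by a separate argument, which skips generations in order to restore Assumption 2.
\end{rem}

\section{Survival and extinction}\label{s3}

Let $x\in[0,1]^d$. To \emph{mark} a generation according to $x$ means to mark its particles independently, a particle of type $i$ being marked with probability $x(i)$. Mark in this way the children of a particle of type $j$ from generation $k$, and let $\nu$ be the number of marked children. Then $\E\nu=(A_kx)(j)$. We define the vectors $G_k(x)$ and $R_k(x)$ by
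\[
G_k(x)(j)=\P(\nu\ge1),\qquad R_k(x)(j)=\E(\nu-1)^+ ,
\]
so that $G_k(x)=A_kx-R_k(x)$. The next lemma is proved at the end of the section.

\begin{lem}\label{l1}
Under Assumptions 1 and 3, for all $k\ge0$ and $x\in[0,1]^d$,
\[
\eps|x|\le G_k(x)\le A_kx\le K|x|,\qquad \eps|x|^2\le R_k(x)\le K|x|^2 .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t1}]
Since $\ip{\mu_{k+1}}{v_{k+1}}=\ip{\mu_k}{A_kv_{k+1}}=\lambda_k\ip{\mu_k}{v_k}$, we have $\ip{\mu_n}{v_n}=\Lambda_n\ip{\mu_0}{v_0}$. By \eqref{mu}, the left side lies between $(\eps/K)m_n$ and $m_n$ when $n\ge1$. Hence $m_n\asymp\Lambda_n$.

Now fix $n\ge1$ and $x\in[0,1]^d\setminus\{\zero\}$, and mark generation $n$ according to $x$. The probability that at least one particle is marked equals
\[
F_n(x)=1-\E\prod_i(1-x(i))^{Z_n(i)} .
\]
In particular, $F_n(\one)=p_n$. Put $x_n=x$ and $x_k=G_k(x_{k+1})$ for $0\le k<n$. By the branching property, $x_k(j)$ is the probability that a particle of type $j$ from generation $k$ has a marked descendant in generation $n$. By Lemma~\ref{l1}, $x_k>0$ for $k<n$. Define
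\[
b_k=\frac1{\ip{\mu_k}{x_k}},\qquad \varphi_k=b_k-b_{k+1}.
\]
We have $1/b_k=\ip{\mu_k}{G_k(x_{k+1})}$ and $1/b_{k+1}=\ip{\mu_k}{A_kx_{k+1}}$. By Lemma~\ref{l1},
\begin{equation}\label{b}
\text{both $1/b_k$ and $1/b_{k+1}$ lie between $\eps m_k|x_{k+1}|$ and $Km_k|x_{k+1}|$.}
\end{equation}
Their difference is $\ip{\mu_k}{R_k(x_{k+1})}\asymp m_k|x_{k+1}|^2$. Therefore
\begin{equation}\label{phi}
\varphi_k=b_kb_{k+1}\ip{\mu_k}{R_k(x_{k+1})}\asymp\frac1{m_k}.
\end{equation}
Next, $F_n(x)=1-\prod_j(1-x_0(j))^{Z_0(j)}$. With $a=\ip{Z_0}{x_0}=1/b_0$, this gives
\[
\frac a{1+a}\le1-e^{-a}\le F_n(x)\le a,
\]
that is, $b_0\le1/F_n(x)\le b_0+1$. Since $b_0=b_n+\sum_{k<n}\varphi_k$, we obtain
\begin{equation}\label{id}
\frac1{F_n(x)}=\frac1{\ip{\mu_n}{x}}+\sum_{k=0}^{n-1}\varphi_k+\vartheta,\qquad\text{where }0\le\vartheta\le1 .
\end{equation}
Taking $x=\one$ and using \eqref{phi}, we find that
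\begin{equation}\label{S}
\frac1{p_n}\asymp S_n:=\sum_{k=0}^n\frac1{m_k}.
\end{equation}
Together with $m_k\asymp\Lambda_k$, this proves \eqref{est}. The extinction criterion follows, because $p_n$ decreases to the probability of survival.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l1}]
Let $N$ be the total number of children. The upper bounds follow from
\[
\P(\nu\ge1)\le\E\nu\le|x|\,\E N,\qquad \E(\nu-1)^+\le\E\binom\nu2\le|x|^2\,\E N^2 .
\]
For the lower bounds, choose $i$ with $x(i)=|x|$. With probability at least $\eps$ there are at least two children of type $i$. Given this event, the first of them is marked with probability $|x|$, and the first two are both marked with probability $|x|^2$. Thus $\P(\nu\ge1)\ge\eps|x|$ and $\E(\nu-1)^+\ge\P(\nu\ge2)\ge\eps|x|^2$.
\end{proof}

\section{The limit law for the process conditioned on survival}\label{s4}

Theorem~\ref{t2} follows from the fact that the sum in \eqref{id} is asymptotically independent of $x$. We state this as a lemma and prove it after the theorem.

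\begin{lem}\label{l2}
Under Assumptions 1 and 3--6, there are numbers $\Gamma_n$, not depending on $x$, such that
\[
\sum_{k=0}^{n-1}\varphi_k=\Gamma_n+o(S_n)\quad\text{as }n\to\infty,\ \text{uniformly in }x\in[0,1]^d\setminus\{\zero\}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let Assumption 6 hold, and multiply \eqref{id} by $p_n$. Since $p_nS_n\asymp1$ and $p_n\to0$, Lemma~\ref{l2} gives
\begin{equation}\label{key}
\frac{p_n}{F_n(x)}=\frac{p_n}{\ip{\mu_n}{x}}+p_n\Gamma_n+o(1)\quad\text{uniformly in }x .
\end{equation}
For $x=\one$ the left side equals one and $p_n/m_n\to0$. Hence $p_n\Gamma_n\to1$.

Fix $\theta>0$ and let $t_n=\theta/\E\ip{\zeta_n}{u}=\theta p_n/\ip{\mu_n}{u}$. By \eqref{mu}, $t_n|u|\le\theta Kp_n/(\eps m_n)\to0$. So, for the vector $x$ with components $x(i)=1-e^{-t_nu(i)}$, we have $\ip{\mu_n}{x}\sim t_n\ip{\mu_n}{u}=\theta p_n$. Now \eqref{key} yields
\[
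\E e^{-t_n\ip{\zeta_n}{u}}=1-\frac{F_n(x)}{p_n}\to1-\Big(\frac1\theta+1\Big)^{-1}=\frac1{1+\theta}=\E e^{-\theta\xi},
\]
which proves \eqref{lim}.

If Assumption 6 fails, then $\E\ip{\zeta_n}{u}\le|u|m_n/p_n$ is bounded along a subsequence, whereas $\ip{\zeta_n}{u}\ge\min_iu(i)>0$. Along this subsequence the ratio in \eqref{lim} is bounded from below by a positive constant, so it cannot converge in distribution to $\xi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l2}]
Let $i_1,\dots,i_N$ be the types of the children of a particle of type $j$ from generation $k$. Define a quadratic form on $\mathbb{R}^d$ by
\[
Q_k(y)(j)=\E\sum_{l<l'}y(i_l)y(i_{l'}).
\]
By Assumption 3,
\begin{equation}\label{lip}
|Q_k(y)-Q_k(y')|\le K|y-y'|\,(|y|+|y'|).
\end{equation}
We shall compare the vectors
\[
y_k=b_kx_k\qquad\text{and}\qquad h_k=\frac{v_k}{\Lambda_k\ip{\mu_0}{v_0}} .
\]
They satisfy $\ip{\mu_k}{y_k}=\ip{\mu_k}{h_k}=1$, and $A_kh_{k+1}=h_k$. Put
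\[
\gamma_k=\ip{\mu_k}{Q_k(h_{k+1})},\qquad\Gamma_n=\sum_{k=0}^{n-1}\gamma_k .
\]
These numbers do not depend on $x$. We will show that $\sum_{k<n}|\varphi_k-\gamma_k|=o(S_n)$.

\medskip\noindent
1. \emph{The remainder $R_k$ is nearly quadratic.} Let
\[
\omega(t)=\sup_{j,k}\E\big[\|X_k^j\|^2\min(1,t\|X_k^j\|)\big].
\]
This function is non-decreasing, and $\omega(t)\to0$ as $t\downarrow0$ by Assumption 4. Mark the children according to a vector $w\in[0,1]^d$. Then $Q_k(w)(j)=\E\binom\nu2$. For every integer $\nu\ge0$,
\[
0\le\binom\nu2-(\nu-1)^+\le\min\bigg\{\binom\nu2,\binom\nu3\bigg\},
\]
because the middle expression equals $\binom{\nu-1}2$ when $\nu\ge1$. Given the children, the expectation of $\binom\nu r$ is at most $(N|w|)^r$. Therefore
\begin{equation}\label{QR}
0\le Q_k(w)-R_k(w)\le|w|^2\,\omega(|w|).
\end{equation}

\medskip\noindent
2. \emph{A one-step inequality for $y_k-h_k$.} Write $\|e\|_k=\sum_i\mu_k(i)|e(i)|$, and put
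\[
D_k=\|y_k-h_k\|_k\le2,\qquad\delta=\eps/K .
\]
By \eqref{mu}, the matrix $B(j,i)=A_k(j,i)-\delta\mu_{k+1}(i)/m_k$ has non-negative entries, and $B^T\mu_k=(1-\delta)\mu_{k+1}$. The vector $e=y_{k+1}-h_{k+1}$ is orthogonal to $\mu_{k+1}$. Hence $A_ke=Be$, and so $\|A_ke\|_k\le(1-\delta)D_{k+1}$. From $b_k=b_{k+1}+\varphi_k$ and $x_k=A_kx_{k+1}-R_k(x_{k+1})$ we get
\[
y_k-h_k=A_ke+\varphi_kx_k-b_{k+1}R_k(x_{k+1}).
\]
The vectors $\varphi_kx_k$ and $b_{k+1}R_k(x_{k+1})$ are non-negative. By the definition of $b_k$ and by \eqref{phi}, the scalar product of each of them with $\mu_k$ is $\varphi_k/b_k$. Thus $D_k\le(1-\delta)D_{k+1}+2\varphi_k/b_k$, or
\begin{equation}\label{D}
\delta D_{k+1}\le D_{k+1}-D_k+\frac{2\varphi_k}{b_k}.
\end{equation}

\medskip\noindent
3. \emph{Comparison of $\varphi_k$ with $\gamma_k$.} By \eqref{phi}, $b_{k+1}^2\ip{\mu_k}{R_k(x_{k+1})}=\varphi_kb_{k+1}/b_k=\varphi_k-\varphi_k^2/b_k$. Since $b_{k+1}^2Q_k(x_{k+1})=Q_k(y_{k+1})$, this gives
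\[
\varphi_k-\gamma_k=\frac{\varphi_k^2}{b_k}-b_{k+1}^2\ip{\mu_k}{Q_k(x_{k+1})-R_k(x_{k+1})}+\ip{\mu_k}{Q_k(y_{k+1})-Q_k(h_{k+1})}.
\]
Put $r_k=1/(m_kb_k)$. By \eqref{b} and \eqref{mu},
\[
|x_{k+1}|\le\frac{r_k}\eps,\qquad|y_{k+1}|,\,|h_{k+1}|\le\frac1{\eps m_k},\qquad|y_{k+1}-h_{k+1}|\le\frac{D_{k+1}}{\eps m_k}.
\]
Estimating the three terms by \eqref{phi}, \eqref{QR} and \eqref{lip}, respectively, we obtain
\begin{equation}\label{term}
|\varphi_k-\gamma_k|\le\frac C{m_k}\big(r_k+\omega(r_k/\eps)+D_{k+1}\big).
\end{equation}
We also have $0\le\gamma_k\le Km_k|h_{k+1}|^2\le C/m_k\le C\varphi_k$.

\medskip\noindent
4. \emph{Summation.} Define $\rho=\rho_n\in(0,1]$ by
\[
\max_{k\le n}\frac1{m_k}=\rho^2S_n .
\]
By \eqref{S}, Assumptions 5 and 6 say that $S_n\to\infty$ and $1/m_n=o(S_n)$. Since $S_n$ is increasing, it follows that $\rho_n\to0$.

The sequence $b_k$ is decreasing. So there is $J\in\{0,\dots,n\}$ such that $b_k>\rho S_n$ for $k<J$ and $b_k\le\rho S_n$ for $J\le k<n$. The terms with $k\ge J$, if there are any, contribute
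\[
\sum_{k=J}^{n-1}|\varphi_k-\gamma_k|\le C\sum_{k=J}^{n-1}\varphi_k=C(b_J-b_n)\le C\rho S_n .
\]
For $k<J$ we have $r_k\le\rho^2S_n/(\rho S_n)=\rho$. Summing \eqref{D} over these $k$ and using \eqref{phi}, we get
\[
\delta\sum_{k<J}D_{k+1}\le2+\frac2{\rho S_n}\sum_{k<J}\varphi_k\le\frac C\rho,
\qquad\text{and hence}\qquad
\sum_{k<J}\frac{D_{k+1}}{m_k}\le C\rho S_n .
\]
Now sum \eqref{term} over $k<J$ and add the terms with $k\ge J$. The result is
\[
\sum_{k=0}^{n-1}|\varphi_k-\gamma_k|\le C\big(\rho_n+\omega(\rho_n/\eps)\big)S_n .
\]
The right side does not depend on $x$ and is $o(S_n)$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{t2} gives the asymptotics $\P(Z_n\ne\zero)\sim1/\Gamma_n$ for every initial population. Its first part also applies without change when $u$ is a non-zero vector with non-negative components that depends on $n$. Taking $u(i)=\theta_i/\E\zeta_n(i)$ with $\theta_i\ge0$ shows that the vector with components $\zeta_n(i)/\E\zeta_n(i)$ converges in distribution to $(\xi,\dots,\xi)$. Thus the concentration of the proportions of types, which is a step in the proof in \cite{DHKP}, comes out here as a consequence.
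\end{rem}

\end{document}
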